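\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\DeclareMathOperator{\sgn}{sgn}

\title{Scissors and shears for torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We determine the smooth cobordism distance between any two torus links, up to a universal constant factor. For torus knots, it is comparable to the lower bound given by the invariant $\nu^+$. Signatures do not suffice for this, which answers a question of Baader. The distance is at most a constant times the fourth power of the signature bound, and the exponent four is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The torus link $T(a,b)$ bounds a piece of algebraic curve in the $4$-ball, of Euler characteristic $\chi(T(a,b))=a+b-ab$. By the Thom conjecture, no smooth oriented surface without closed components does better~\cite{KM}. The relative problem, with one torus link at each end of $S^3\times[0,1]$, is much less understood. The cobordism distance $d_\chi(K,L)$ is the least value of $-\chi(F)$ among all smooth oriented cobordisms $F\subset S^3\times[0,1]$ between $K$ and $L$ without closed components. Throughout the paper,
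$$K=T(a,b),\quad L=T(c,d),\qquad 2\leq a\leq b,\quad a\leq c\leq d.$$
The difference $\Delta\chi=|\chi(K)-\chi(L)|$ and the Levine--Tristram signatures $\sigma_\omega$ provide the lower bound
$$\tau=\max\Big\{\Delta\chi,\ \max_{\omega\in S^1}|\sigma_\omega(K)-\sigma_\omega(L)|\Big\}\leq d_\chi.$$
Baader~\cite{Ba} proved that $d_\chi$ is at most a constant multiple of $\tau$, once finitely many links of each braid index are excluded. The main case of his proof assumes $d\geq\max\{c^3,120c^2\}$, and he asked whether the exceptions are necessary. We will see that they are. Nevertheless, the distance can be determined up to a constant factor for all pairs, by a different quantity.

Let $\Gamma_K(0)\leq\Gamma_K(1)\leq\ldots$ be the list of the numbers $ia+jb$ with $i\geq0$ and $0\leq j<a$, repeated according to multiplicity. For a knot $K$, this is the semigroup generated by $a$ and $b$. Set
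$$\mu=\max_{n\geq0}|\Gamma_K(n)-\Gamma_L(n)|.$$

\begin{theorem} There is a constant $\gamma$ such that all pairs of torus links satisfy
$$\tfrac17\,\mu\leq d_\chi\leq\gamma\,\mu.$$
Moreover, all pairs of torus knots satisfy
$$\nu\leq g_4(K\#-L)\leq\gamma\,\nu,$$
where $\nu=\max\{\nu^+(K\#-L),\nu^+(L\#-K)\}$.
\end{theorem}

Here $g_4$ is the smooth $4$-genus, $-L$ is the reversed mirror image of $L$, and $\nu^+$ is the Heegaard Floer invariant of Hom and Wu~\cite{HW}. The lower bound for knots is known~\cite{HW,BCG}; the point of the theorem is the upper bound.

There is also a closed formula. If $a=c$ or $b\leq d$, then one link is obtained from the other by smoothing crossings, and $d_\chi=\Delta\chi$ (see~\cite{Ba}). The remaining case is
\begin{equation}
a<c\leq d<b.
\label{cross}
\end{equation}
In this case we write $\alpha=c-a$, $\beta=b-d$ and, for coprime positive integers $p,q$,
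$$R=q\alpha+p\beta,\qquad t=|qa-pd|+|qc-pb|.$$
Recall that every open interval of positive numbers contains a \emph{simplest} fraction $q/p$: all fractions in the interval have numerator at least $q$ and denominator at least $p$.

\begin{theorem} There is a constant $\gamma$ with the following property. If~\eqref{cross} holds and $q/p$ is the simplest fraction strictly between $d/c$ and $b/a$, then
$$\frac1{900}\Big(\Delta\chi+R+\frac{at}{pR}\Big)\leq d_\chi\leq\Delta\chi+\gamma\Big(R+\frac{at}{pR}\Big).$$
\end{theorem}

The next two theorems describe how much the signatures know.

\begin{theorem} There is a constant $\gamma$ such that all pairs of torus links satisfy
$$d_\chi\leq\gamma\,\tau^4\qquad\text{and}\qquad d_\chi\leq\gamma\Big(1+\frac{c^2}{d}\Big)\tau.$$
\end{theorem}

The second inequality contains Baader's theorem and extends it to the range $d\geq c^2$. Both the exponent and the range are optimal.

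\begin{theorem} \quad
\begin{enumerate}
\item[(i)] There are a constant $\gamma$ and pairs of torus knots with arbitrarily large $\tau$ and $d_\chi\geq\tau^4/\gamma$.
\item[(ii)] Let $\psi$ be a positive function. The ratio $d_\chi/\tau$ is bounded on the pairs $K\neq L$ with $d\geq\psi(c)$ if and only if $c^2/\psi(c)$ is bounded.
\end{enumerate}
\end{theorem}

Since~\cite{Ba}, the distance has been computed or closely estimated for small braid indices~\cite{Fe,BFLZ} and for the pairs $T(2,n)$, $T(d,d)$~\cite{BF}. Further lower bounds come from the $\Upsilon$-invariant~\cite{FK}, and the pairs of torus knots related by a cobordism of genus one are known, with one exception~\cite{FP}. The closest work is that of Bodn\'ar, Celoria and Golla~\cite{BCG}. They expressed $\nu^+$ in terms of semigroups, constructed cobordisms of genus $2pq-p-q$ between knots of type $T(pn,q(n+2))$ and $T(p(n+2),qn)$, and observed that $\nu^+$ can beat the signatures in this family. Our examples for Theorem~4(i) are of this type. We do not determine the best constant in Theorem~1, nor the exact distance, which Feller and Park leave open even for $T(3,14)$ and $T(5,8)$.

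The upper bound is proved in Section~2. We describe links by lattice paths, apply Baader's scissor argument in arbitrary bases of the lattice, and add a shearing move. The matching lower bound, and with it Theorems~1 and~2, is derived in Section~3. Sections~4 and~5 contain the proofs of Theorems~3 and~4. All constants implied by the symbol $O$ are absolute.

\section{Cutting and shearing}

We will use a variant of $d_\chi$ in which discs and annuli are free of charge. The cost of a smooth oriented cobordism is the sum of the numbers $\max\{0,-\chi\}$ over its components. Let $\delta(M,M')$ be the least cost of a cobordism between two oriented links $M$, $M'$. The cost is subadditive under composition, so $\delta$ satisfies the triangle inequality. Discarding closed components shows $d_\chi\leq\delta$.

Write $M+M'$ for the split union. Adding the same link at both ends does not increase $\delta$, and $M+(-M)$ bounds a union of annuli in the $4$-ball. Hence links, modulo the relation $\delta=0$, form an abelian group with a norm satisfying $\|M-M'\|=\delta(M,M')$. Unlinks represent zero. All equations between links in this section hold in this group, and $O(n)$ stands for an element of norm $O(n)$.

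The basic cut is the following. If a link contains a braid with $n$ strands in a ball, then $n$ saddle moves replace this braid by the trivial one and split off its closure. For arbitrary integers $k,l$, put $T(k,l)=\sgn(kl)\,T(|k|,|l|)$. Then $T(k,l)=T(l,k)$ and
\begin{equation}
\|T(k,l)\|\leq|kl|,\qquad\|T(k,l+l')-T(k,l)-T(k,l')\|\leq|k|.
\label{cut}
\end{equation}
Our first lemma is a form of~\cite[Theorem~2]{Ba}, with the same proof.

\begin{lemma} Let $n\geq1$ be an integer and $|k_i|,|l_i|\leq n$ for $1\leq i\leq m$. Then
$$\Big\|\sum_iT(k_i,l_i)\Big\|\leq\Big|\sum_ik_il_i\Big|+O(mn).$$
\end{lemma}

\begin{proof} We first show, for all $k,l,k',l'\geq0$,
$$\|T(k,l)-T(k',l')\|\leq|kl-k'l'|+k+l+k'+l',$$
by induction on the sum of the parameters. This is clear if one of them vanishes. Otherwise we may assume $k\leq l$ and $k\leq k'\leq l'$. If $l<k'$, cut $T(k',l')$ into $T(k,l)+T(k,l'-l)+T(k'-k,l')$ at cost $k+l'$; the last two links have total norm at most $k'l'-kl$. If $l\geq k'$, cut $T(k,k')$ off both links at cost $k+k'$, and apply the inductive hypothesis to $T(k,l-k')$ and $T(k',l'-k)$.

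Consequently $T(k_i,l_i)=T(n,h_i)+O(n)$, where $h_i$ is $k_il_i/n$ rounded towards zero. By~\eqref{cut}, the sum of these links is $T(n,\sum h_i)+O(mn)$, and the lemma follows.
\end{proof}

Let $\T\times[0,1]\subset S^3$ be a neighbourhood of the standard torus. We identify $H_1(\T)$ with $\Z^2$ in such a way that $e_1=(1,0)$ bounds a disc below the torus, $e_2=(0,1)$ bounds a disc above it, and the class $(a,b)$ gives the positive link $T(a,b)$. Every $z\in\Z^2$ is represented by a family of parallel, coherently oriented curves on $\T$, which is empty for $z=0$. A word $Z=(z_1,\ldots,z_m)$ of vectors defines a link $[Z]$, by placing these families on successive levels, starting at the bottom. A similar dictionary between curves and lattice paths is used in embedded contact homology~\cite{HS}. The obvious discs and annuli give
\begin{equation}
[ke_1,Z]=[Z]=[Z,ke_2],\qquad[Z,z,-z,Z']=[Z,Z'].
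\label{free}
\end{equation}
Define $A(Z)=\sum_{i<j}\det(z_i,z_j)$, which is twice the signed area between the path $Z$ and its chord. If a subword $P$ is replaced by a word $P'$ with the same sum, then $A$ increases by $A(P')-A(P)$.

\begin{lemma} Let $P$, $P'$ be words of length at most four with the same sum. Suppose that, in some basis of $\Z^2$, all their letters have coordinates of absolute value at most $n$. Then, for all words $Z$, $Z'$,
$$[Z,P,Z']=[Z,P',Z']+\sum_{i=1}^mT(k_i,l_i)+O(n),$$
where $m=O(1)$, $|k_i|,|l_i|\leq n$ and $\sum k_il_i=A(P')-A(P)$.
\end{lemma}

\begin{proof} Let $v,w$ be the basis, ordered so that $\det(v,w)=1$, and let $|k|,|l|\leq n$. Seen from above, two consecutive letters $kv$ and $lw$, in either order, are two bundles of parallel curves that meet in a single square. There they form a braid with $|k|+|l|$ strands, in which one bundle passes over the other. The closure of this braid is the curve of class $(|k|,|l|)$ on a plumbing of two flat unknotted annuli, that is, on a punctured standard torus. So it is $T(|k|,|l|)$ or its mirror image, according to the sign of the crossings. Since the two levels of $[z,z']$ have linking number $(z\cdot e_2)(z'\cdot e_1)$, a crossing with $z$ below $z'$ has the sign of $-\det(z,z')$. Replacing the braid by the trivial one smooths all its crossings and produces the single letter $kv+lw$. Thus the basic cut yields
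\begin{align*}
[Z,kv+lw,Z']&=[Z,kv,lw,Z']+T(k,l)+O(n),\\
[Z,lw,kv,Z']&=[Z,kv+lw,Z']+T(k,l)+O(n).
\end{align*}
In both equations, $A$ increases by $kl$ from left to right.

Use the first equation to split every letter of $P$ into a multiple of $v$ and a multiple of $w$. Then use both equations to move all multiples of $v$ to the front. This takes a bounded number of steps. Finally, consecutive multiples of one vector can be merged at no cost, by~\eqref{free}. The resulting word depends only on the sum of $P$, so $P'$ leads to the same word.
\end{proof}

The second move generalises the cobordisms of~\cite[Proposition~1]{Ba} and~\cite{BCG}, in that it exchanges two links lying on opposite sides of a rational slope. For a primitive vector $u$ and an integer $N$, define
$$\varphi(z)=\det(z,u),\qquad S(z)=z+N\varphi(z)u.$$
The shear $S$ preserves $u$, $\varphi$ and the determinant.

\begin{lemma} If $\varphi(z_1)+\ldots+\varphi(z_m)=0$, then, for all words $Z$, $Z'$,
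$$\big\|[Z,z_1,\ldots,z_m,Z']-[Z,Sz_1,\ldots,Sz_m,Z']\big\|\leq\sum_i|\varphi(z_i)|.$$
\end{lemma}

\begin{proof} Let $\T\times J$ be a layer containing precisely the letters $z_1,\ldots,z_m$, and let $M$ be the link that they form in it. Let $B$ be the product of a curve of class $u$ with $J$. The annulus $B$ meets $M$ in $\sum|\varphi(z_i)|$ points, half of them positive and half of them negative. Join the positive points to the negative ones by disjoint arcs in the interior of $B$. Saddle moves along these arcs turn $M$ into a link $M_0$ that misses $B$.

The shear $S$ is induced by a diffeomorphism $h$ of the layer, namely a power of the twist along $B$. We choose it with support so close to $B$ that it fixes $M_0$. The images of our saddle moves under $h$ turn $h(M)$ into $M_0$ as well. Now $h(M)$ is isotopic, within the layer, to the link formed by $Sz_1,\ldots,Sz_m$, and all the moves take place in the interior of the layer.
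\end{proof}

\begin{proposition} Assume~\eqref{cross}. For all coprime positive integers $p,q$,
$$d_\chi\leq\Delta\chi+O\Big(R+t+\frac{at}{pR}\Big).$$
\end{proposition}

\begin{proof} Put $x=(a,b)$, $y=(c,d)$, $u=(p,q)$, and
$$r=pb-qa=-\varphi(x),\qquad s=qc-pd=\varphi(y).$$
Then $r+s=R$ and $|r-s|\leq t$. Write $u=v+w$, where $v,w$ have non-negative integer entries and $\det(v,w)=1$. Let $|\cdot|$ be the $\ell^1$-norm with respect to the basis $v,w$. We have
$$|u|=2,\qquad|e_1|=q,\qquad|e_2|=p,\qquad\varphi(v)=1.$$
In particular, $\alpha e_1$, $\beta e_2$ and $y-x=\alpha e_1-\beta e_2$ have norm at most $R$. Choose
$$N=\Big\lfloor\frac{2a}{pR}\Big\rfloor,\qquad n=R+(N+1)t,$$
and call a vector \emph{short} if its norm is $O(n)$. Since $a/p=NR/2+O(R)$ and $r=R/2+O(t)$, the two vectors
$$Sx=\Big(\frac ap-Nr\Big)u+\frac rp\,e_2,\qquad S^{-1}y=Sx+(y-x)+N(r-s)u$$
are short. If $z$ is short and $|\varphi(z)|\leq t$, then $Sz$ is short, too. We apply this to
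$$z=(pb-qc)v,\qquad z'=\alpha e_1-S^{-1}y,$$
for which $\varphi(z)=pb-qc$ and $\varphi(z')=pd-qa$. Thus $z$, $z'$, $Sz$, $Sz'$ are all short.

Consider the following sequence of links, whose ends are identified by~\eqref{free}:
\begin{align*}
K=[\alpha e_1,x,z,-z]&\longrightarrow[S(\alpha e_1),Sx,Sz,-z]\\
&\longrightarrow[y,Sz',Sx,Sz,-z]\longrightarrow[y,\beta e_2]=L.
\end{align*}
The first step is Lemma~3, applied to the first three letters; note that $\varphi(\alpha e_1+x)=qc-pb=-\varphi(z)$. It costs $O(R+t)$ and changes neither $A$ nor the sum of the word. The second step is Lemma~2 in the basis $Sv,Sw$. It replaces $S(\alpha e_1)$ by $y,Sz'$, and these three vectors are the images under $S$ of the short vectors $\alpha e_1$, $S^{-1}y$, $z'$. The third step is Lemma~2 in the basis $v,w$. It replaces four short vectors by their sum, which is $\alpha e_1+x-y=\beta e_2$.

Altogether, $A$ increases by $c\beta-\alpha b=ab-cd$. Hence $K-L$ equals, up to $O(n)$, a sum of boundedly many links $T(k_i,l_i)$ with $k_i,l_i=O(n)$ and $\sum k_il_i=ab-cd$. Lemma~1 gives
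$$d_\chi\leq\|K-L\|\leq|ab-cd|+O(n).$$
Finally, $|ab-cd|\leq\Delta\chi+|\beta-\alpha|\leq\Delta\chi+R$.
\end{proof}

\section{Semigroups and the cobordism distance}

For an algebraic knot $M$ of genus $g(M)$, let $\Gamma_M(0)<\Gamma_M(1)<\ldots$ be the elements of its semigroup. We use two known results: the inequality $\nu^+\leq g_4$ of~\cite{HW}, and the formula~\cite[Theorem~1.1]{BCG}
$$\nu^+(M\#-M')=\max\Big\{0,\ g(M)-g(M')+\max_n\big(\Gamma_{M'}(n)-\Gamma_M(n)\big)\Big\}$$
for algebraic knots $M$, $M'$. Define $\nu(M,M')$ as in Theorem~1. Taking $n=0$ shows $|g(M)-g(M')|\leq\nu(M,M')$. Therefore, for all $n$,
\begin{equation}
|\Gamma_M(n)-\Gamma_{M'}(n)|\leq2\nu(M,M')\leq2g_4(M\#-M').
\label{nu}
\end{equation}

\begin{lemma} All pairs of torus links satisfy $\Delta\chi\leq2\mu$ and $\mu\leq7d_\chi$. For torus knots, $\mu\leq2\nu\leq2g_4(K\#-L)=d_\chi$.
\end{lemma}

\begin{proof} The function
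$$G_K(X)=(1-X)\sum_nX^{\Gamma_K(n)}=\frac{(1-X)(1-X^{ab})}{(1-X^a)(1-X^b)}$$
has value $1$ and derivative $\frac12(a-1)(b-1)$ at $X=1$. For $0<X<1$, the quotient $G_K/G_L$ lies between $X^\mu$ and $X^{-\mu}$. Differentiating at $X=1$ gives $\Delta\chi\leq2\mu$.

Next, suppose that a component of a cobordism $F$ meets only one end, say $K$. Its boundary has linking number zero with the rest of $K$, so it is all of $K$. It follows that $F$ consists of two surfaces, bounded by $K$ and $L$, and $-\chi(F)\geq-\chi(K)-\chi(L)$. This value is also attained by smoothing crossings of both links until the Hopf link is reached. We may therefore choose a cobordism $F$ with $-\chi(F)=d_\chi$ whose components all meet both ends. For knots, $F$ is connected, and the last statement follows from~\eqref{nu}.

In general, let $g=\gcd(a,b)$ and $g'=\gcd(c,d)$ be the numbers of components, and assume $K\neq L$. We claim that
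\begin{equation}
g+g'-2\leq3d_\chi.
\label{components}
\end{equation}
A component of $F$ with $k$ boundary circles has $-\chi\geq k/3$, unless it is an annulus. This proves the claim if $F$ contains at most one annulus. If it contains two, then the components of $K$ and $L$ have the same genus and the same pairwise linking numbers. These determine the sum and the product of the reduced parameters, so $(a,b)=g(a_0,b_0)$ and $(c,d)=g'(a_0,b_0)$ with $g\neq g'$. Then
$$d_\chi\geq\Delta\chi=|g-g'|\big((g+g')a_0b_0-a_0-b_0\big)\geq g+g'-2.$$

Adding $g-1$ crossings turns $K$ into the $(g,ab/g+1)$-cable $\widetilde K$ of the knot $T(a/g,b/g)$. This is an algebraic knot whose semigroup is generated by $a$, $b$ and $ab/g+1$. Its elements can be written uniquely as
$$ia+jb+k(ab/g+1)=ia+(j+ka/g)b+k,$$
with $i\geq0$, $0\leq j<a/g$ and $0\leq k<g$ (see~\cite{Wa}). Hence
$$0\leq\Gamma_{\widetilde K}(n)-\Gamma_K(n)\leq g-1$$
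for all $n$. Define $\widetilde L$ in the same way. By~\eqref{components}, $\widetilde K$ and $\widetilde L$ are related by a connected cobordism with $-\chi\leq4d_\chi$. Now~\eqref{nu} and~\eqref{components} give $\mu\leq4d_\chi+\max\{g,g'\}-1\leq7d_\chi$.
\end{proof}

\begin{proposition} Assume~\eqref{cross}, and let $q/p$ be the simplest fraction strictly between $d/c$ and $b/a$. Then $t<R$ and
$$\Delta\chi+R+\frac{at}{pR}\leq124\,\mu.$$
\end{proposition}

\begin{proof} We keep the notation $x,y,r,s$ of the previous section. Now $r,s>0$, so that
$$t=\max\{|r-s|,|q\alpha-p\beta|\}<R.$$
The fraction $d/a$ lies in our interval, whence $q\leq d$ and $p\leq a$. Also $q\geq2$, since $q/p>1$.

Consider the values $x\cdot\xi$, for all lattice points $\xi=(\xi_1,\xi_2)$ with non-negative entries, listed increasingly and with multiplicity. The entries below $ab$ agree with the list $\Gamma_K$. The same holds for $y$, $cd$ and $\Gamma_L$. We proceed in three steps.

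\medskip
\noindent
i) \emph{A bound for $R$ when $p\geq2$.}
Let $\xi_1<q$ and $\xi_2<p$. Then there is no point $\xi'$ for which $x\cdot(\xi-\xi')$ and $y\cdot(\xi-\xi')$ have strictly opposite signs. Indeed, this would force $\xi-\xi'=\pm(e,-f)$ with $e,f>0$ and $d/c<e/f<b/a$. Hence $e\geq q$ and $f\geq p$, and $\xi'$ would have a negative entry.

Let $n$ be the number of points that are strictly smaller than $\xi$ for at least one of $x$, $y$. None of them is strictly larger than $\xi$ for the other one. So $x\cdot\xi$ and $y\cdot\xi$ both occur in position $n$ of their lists. For $\xi=(q-1,0)$ and $\xi=(0,p-1)$, these values are below $ab$ and $cd$, respectively. We obtain
\begin{equation}
(q-1)\alpha\leq\mu,\qquad(p-1)\beta\leq\mu.
\label{first}
\end{equation}
Thus $q\alpha\leq2\mu$ in all cases, and $R\leq4\mu$ if $p\geq2$.

\medskip
\noindent
ii) \emph{A bound for $R$ when $p=1$.}
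Here $d<qc$. From
$$|(a-1)\beta-\alpha(d-1)|=\Delta\chi\leq2\mu$$
we get $\beta\leq2\mu+2\alpha d/a$. If $c\leq2a$, then $\alpha d/a\leq2q\alpha\leq4\mu$. If $c>2a$, then $d<2q\alpha\leq4\mu$. In that case take $n=\lfloor cd/(2a^2)\rfloor$, so that
$$\Gamma_K(n)\leq na\leq\frac{cd}{2a}.$$
There are at least $n+1$ points with $y\cdot\xi\leq\Gamma_L(n)$. The unit squares $\xi+[0,1]^2$ at these points lie in a triangle of area $(\Gamma_L(n)+c+d)^2/(2cd)$, which implies $\Gamma_L(n)\geq cd/a-c-d$. Therefore $cd/(2a)\leq\mu+2d\leq9\mu$, and $\alpha d/a\leq18\mu$. In both cases $\beta\leq38\mu$ and $R\leq40\mu$.

\medskip
\noindent
iii) \emph{The last term.}
Put $m=\lfloor a/(pR)\rfloor-1$ and suppose $m\geq1$. Since $|a/p-d/q|<R$, we have
$$mR<\frac ap<\frac bq,\qquad mR<\frac dq<\frac cp.$$
Call $\ell=p\xi_1+q\xi_2$ the level of $\xi$. On level $\ell$,
$$\ell\,\frac ap\leq x\cdot\xi\leq\ell\,\frac bq,\qquad\ell\,\frac dq\leq y\cdot\xi\leq\ell\,\frac cp.$$
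On level $mpq$, these bounds are attained at the points $(mq,0)$ and $(0,mp)$. There the values of $x$ range from $mqa$ to $mpb=mqa+mr$. All values on lower levels are at most $mpb-b/q<mqa$, and all values on higher levels are at least $mqa+a/p>mpb$. In the same way, the values of $y$ on level $mpq$ range from $mpd$ to $mqc=mpd+ms$, and separate the lower from the higher levels.

So this level occupies the same block of positions in both lists. Moreover, $mpb<ab$ and $mqc<cd$. Comparing the first and the last entries of the block gives $m|qa-pd|\leq\mu$ and $m|qc-pb|\leq\mu$. Hence $mt\leq2\mu$, which is also true for $m\leq0$. We conclude that
$$\frac{at}{pR}\leq(m+2)t\leq2\mu+2R.$$
Together with $\Delta\chi\leq2\mu$ and $R\leq40\mu$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorems 1 and 2] Assume~\eqref{cross}. The upper bound of Theorem~2 is Proposition~1, since $t<R$. The lower bound follows from Proposition~2 and $\mu\leq7d_\chi$. Combining the two propositions yields $d_\chi=O(\mu)$. If~\eqref{cross} fails, then $d_\chi=\Delta\chi\leq2\mu$. The remaining statements of Theorem~1 follow from Lemma~4.
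\end{proof}

\section{Signatures and the cobordism distance}

For $0<\theta<1$, the signature of $K$ at $\omega=\exp(2\pi i\theta)$ is given by Brieskorn's formula (\cite{Br}, \cite{GG}, \cite[Section~3]{Ba}):
\begin{equation}
\sigma_K(\theta)=\sum_{0<j<a}\ \sum_{0<l<b}\sgn\sin\pi\Big(\theta+\frac ja+\frac lb\Big).
\label{signature}
\end{equation}
We need its mean value and its Fourier coefficients. Both computations are classical, at least for knots (compare~\cite{KiM,BO,HZ}). For $0\leq\lambda\leq1$, the trapezoid rule gives
\begin{equation}
\sum_{0<l<b}\Big(2\Big|\lambda-\frac lb\Big|-1\Big)=-2b\lambda(1-\lambda)+O\Big(\frac1b\Big).
\label{trapezoid}
\end{equation}
The integral over $\theta\in[0,1]$ of a summand in~\eqref{signature} is $2|1-j/a-l/b|-1$. Summing by means of~\eqref{trapezoid}, we find
\begin{equation}
\int_0^1\sigma_K(\theta)\,d\theta=-\frac b3\Big(a-\frac1a\Big)+O(1).
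\label{mean}
\end{equation}

The right-hand side of~\eqref{signature} is defined for all real $\theta$ and changes sign under $\theta\mapsto\theta+1$. For odd $k$, the function $\sgn\sin\pi\theta$ has Fourier coefficient $2/(\pi ik)$ at $e^{\pi ik\theta}$, and $\sum_{0<j<a}e^{\pi ikj/a}=i\cot(\pi k/2a)$. So the corresponding coefficient of $\sigma_K$ is $-2f_K(k)/(\pi ik)$, where
$$f_K(k)=\cot\frac{\pi k}{2a}\,\cot\frac{\pi k}{2b}.$$
It follows that
\begin{equation}
|f_K(k)-f_L(k)|\leq2k\tau\qquad\text{for all odd }k>0.
\label{fourier}
\end{equation}
We will use this together with the estimate $\cot(\pi h/2m)\geq m/2h$, valid for $0<h\leq m/2$.

\begin{lemma} Assume~\eqref{cross} and put $E=ab-cd$. Then $\tau\geq1$ and
\begin{enumerate}
\item[(i)] $\beta-\alpha=O(\tau)$ and $E=O(\tau)$,
\item[(ii)] $\alpha+\beta=O(\tau b/(b-a))$,
\item[(iii)] $b/(b-a)=O(\tau)$.
\end{enumerate}
\end{lemma}

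\begin{proof} If $a$ is odd, then $f_K(a)=0<f_L(a)$. If $a$ is even, then $f_K(a+1)<0\leq f_L(a+1)$. By~\eqref{fourier}, the integer $\tau$ is positive.

(i) Let $X=(a-1)(b-1)$ and $Y=(c-1)(d-1)$, so that $|X-Y|\leq\tau$. We have $b(a-1/a)=X(1+1/a)+a+O(1)$, and similarly for $L$. Thus~\eqref{mean} implies
$$\frac{\alpha(Y-ac)}{ac}=Y\Big(\frac1a-\frac1c\Big)-\alpha=O(\tau).$$
Now $Y-ac\geq(c-1)(d-a-2)$, so $\alpha(d-a)/a=O(\tau)$ if $d-a\geq3$. The same is true if $d-a\leq2$, since $\alpha\leq d-a$. The claim follows from the identities
$$(a-1)(\beta-\alpha)=\alpha(d-a)+X-Y,\qquad E=X-Y+\beta-\alpha.$$

(ii) Adding the two expressions in $E=a\beta-\alpha d=c\beta-\alpha b$ gives
$$\alpha(b-a)\leq\alpha(b+d-a-c)=(a+c)(\beta-\alpha)-2E=O(b\tau).$$
The bound for $\beta$ follows from~(i).

(iii) We may assume $b-a<b/4$. Take $k=2a+1$. For $m\in\{b,c,d\}$, the number $h=2m-k$ satisfies $0<h<2(m-a)<m/2$, and $\cot(\pi k/2m)=-\cot(\pi h/2m)$. Hence $f_L(k)>0$, whereas $f_K(k)\leq-ab/(8(b-a))$. Now apply~\eqref{fourier}.
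\end{proof}

\begin{lemma} Assume~\eqref{cross}, and let $p,q$ be coprime positive integers with $qa\neq pd$ and $qc\neq pb$. Then $a/p=O(\tau(R+t))$.
\end{lemma}

\begin{proof} Put $W=R+t$. Since $\tau\geq1$, we may assume $a/p\geq6W$. Any two of the integers $qa$, $pb$, $qc$, $pd$ differ by at most $W$, and the sets $\{qa,pb\}$ and $\{qc,pd\}$ are disjoint.

Suppose first that $qa\neq pb$, and let $k=2qa\pm1$. The odd numbers
$$k-2qa,\quad k-2pb,\quad k-2qc,\quad k-2pd$$
have absolute value at most $3W\leq a/2$. Therefore their signs are the signs of the four cotangents occurring in $f_K(k)$ and $f_L(k)$. Only the first sign depends on the choice of $k$. So for one of the two choices, $f_K(k)$ and $f_L(k)$ have opposite signs. By~\eqref{fourier},
$$\frac{ab}{12W}\leq|f_K(k)|\leq2k\tau\leq6qa\tau.$$
This shows $a/p\leq b/q+W=O(\tau W)$.

If $qa=pb$, then $qc-pd=R\neq0$. The same argument, with $k=2qc\pm1$ and the roles of $K$ and $L$ exchanged, shows $a/p\leq d/q+W=O(\tau W)$.
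\end{proof}

\begin{proof}[Proof of Theorem 3] We may assume~\eqref{cross}, since otherwise $d_\chi=\Delta\chi\leq\tau$.

For the first inequality, apply Proposition~1 to $(p,q)=(\alpha/h,\beta/h)$, where $h=\gcd(\alpha,\beta)$. With this choice,
$$R=\frac{2\alpha\beta}h,\qquad qa-pd=qc-pb=\frac Eh.$$
Lemma~5 gives $\alpha,\beta=O(\tau^2)$, hence $R=O(\tau^4)$, as well as $t=O(\tau)$. If $E=0$, then $t=0$ and we are done. If $E\neq0$, then Lemma~6 applies, and
$$\frac{at}{pR}=O\Big(\tau t\Big(1+\frac tR\Big)\Big)=O(\tau^3).$$

For the second inequality, suppose first that $b\leq2a$. By Lemmas~1 and~5, $d_\chi=O(\tau+a)$. This suffices, since $a\leq2c^2/d$.

Now suppose $b>2a$. Then Lemma~5 gives $\alpha,\beta=O(\tau)$, and thus $\alpha d=a\beta-E=O(a\tau)$. Let $q/p$ be the simplest fraction strictly between $d/c$ and $b/a$. This interval contains $(d/c,d/a]$, whose length exceeds $d/c^2$, so $p\leq1+c^2/d$. The minimality of $q$ implies $(q-1)/p\leq d/c$, hence $q\leq2pd/c$. Therefore
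$$R\leq\frac{2p\alpha d}a+p\beta=O(p\tau),\qquad\frac{at}{pR}\leq a\leq\frac ad\,\alpha d=O\Big(\frac{c^2}d\,\tau\Big),$$
and Theorem~2 completes the proof.
\end{proof}

\section{The optimal exponent and the optimal range}

In order to prove Theorem~4, we need distant torus links with similar signature functions. The following lemma is an instance of the classical estimate for sawtooth sums by partial quotients (compare~\cite[Chapter~2]{KN}).

\begin{lemma} Let $[a_0;a_1,\ldots,a_m]$ be the continued fraction of $b/a$. Then, for $0<\theta<1$,
$$\sigma_K(\theta)=-2ab\,\theta(1-\theta)+O\big(\gcd(a,b)+a_0+\ldots+a_m\big).$$
\end{lemma}

\begin{proof} Let $(\!(X)\!)=X-\lfloor X\rfloor-\frac12$ for $X\notin\Z$, and $(\!(X)\!)=0$ for $X\in\Z$. For $0<\lambda<2$ and $\lambda\neq1$, counting signs gives
$$\sum_{0<l<b}\sgn\sin\pi\Big(\lambda+\frac lb\Big)=b\big(2|1-\lambda|-1\big)+2\sgn(1-\lambda)\,(\!(b\lambda)\!).$$
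For $\lambda=1$, the two sides differ by one. We sum this over $\lambda=\theta+j/a$, for $0<j<a$. By~\eqref{trapezoid}, the first terms contribute $-2ab\,\theta(1-\theta)+O(b/a)$. The second terms form two sums of $(\!(b\theta+jb/a)\!)$ over runs of consecutive $j$.

Let $f$ be the denominator of a convergent of $b/a$. Modulo one, any $f$ consecutive points $b\theta+jb/a$ are within $1/f$ of $f$ equally spaced points. The sawtooth function has mean zero and bounded variation, so the sum over such a block is $O(1)$. Taking longest blocks first, a run of fewer than $a$ terms splits into at most $\gcd(a,b)+a_1+\ldots+a_m$ blocks.
\end{proof}

\begin{proof}[Proof of Theorem 4] \quad

\noindent
i) For $k\geq2$, set $p=k^2+1$, $q=k^2+k+1$, $m=4pq$, and
$$K=T\big(p(m-1),q(m+1)\big),\qquad L=T\big(p(m+1),q(m-1)\big).$$
These are knots, since $p$, $q$, $m-1$, $m+1$ are pairwise coprime. They satisfy~\eqref{cross}, $ab=cd$ and $\Delta\chi=2k$. The identities
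$$[1;k,k,X]=\frac{qX+k+1}{pX+k},\qquad\frac{2qk+1}{2pq}=[0;k,k,2,k,k],$$
with $X=\pm2-(2qk+1)/(2pq)$, lead to
\begin{align*}
b/a&=[1;k,k,1,1,k-1,k,2,k,k],\\
d/c&=[1;k,k-1,1,1,k,k,2,k,k].
\end{align*}
By Lemma~7, the signature functions of $K$ and $L$ differ by $O(k)$. Thus $2k\leq\tau=O(k)$. On the other hand, the simplest fraction between $d/c$ and $b/a$ is $[1;k,k]=q/p$, and $\alpha=2p$. Lemma~4 and~\eqref{first} give
$$d_\chi\geq\mu\geq2p(q-1)\geq2k^4.$$

\medskip
\noindent
ii) One implication is contained in Theorem~3. For the other one, let $1\leq k<a/3$ and
$$K=T\big(a,k(2a+3)\big),\qquad L=T\big(a+1,k(2a+1)\big).$$
Here $|ab-cd|=k$, $\Delta\chi=3k-1$ and
$$\frac ba=2k+\frac{3k}a,\qquad\frac dc=2k-\frac k{a+1}.$$
The numbers $\gcd(a,b)$ and $\gcd(c,d)$ divide $3k$. Both continued fractions consist of at most three terms of size $O(k+a/k)$, followed by the expansion of a number in $[0,1)$ with denominator at most $3k$. The partial quotients of such a number add up to at most $3k$. Hence Lemma~7 gives $\tau=O(k+a/k)$.

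The simplest fraction between $d/c$ and $b/a$ is $2k/1$, for which $R=4k$ and $t=2k$. By Theorem~2, $d_\chi\geq a/1800$.

Now suppose that $c^2/\psi(c)$ is unbounded, and fix $n\geq4$. There are arbitrarily large $c$ with $\psi(c)\leq c^2/n$. Take $a=c-1$ and $k=\lfloor a/n\rfloor$. For large $c$ we have $d\geq c^2/n\geq\psi(c)$ and $\tau=O(a/n)$. So $n=O(d_\chi/\tau)$ for these pairs. Since $n$ is arbitrary, the ratio $d_\chi/\tau$ is unbounded.
\end{proof}

\end{document}
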